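\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Vanishing Noise Limit of Feedback Nash Equilibria]
{Vanishing Noise Limit of Feedback Nash Equilibria for $N$-Player
Differential Games with Large Monotone Costs}
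\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the feedback Nash equilibria of one-dimensional stochastic
differential games converge strongly, along a subsequence as the noise
vanishes, to a global solution of the first-order Nash system of
Hamilton-Jacobi equations. The number of players is arbitrary, the cost of
control is quadratic, and the running and terminal costs are nondecreasing
Lipschitz functions of any size. The strategies obey an $N\times N$ system
of balance laws for which strict hyperbolicity and genuine nonlinearity
both fail, and we have no uniform bound in $BV$ or in $L^\infty$. We obtain
a uniform $L^3$ bound by using the value functions as weights in the
entropy inequalities. We then construct a family of entropies for each
proper subset of the players, and bound their dissipation by induction on
the subset. The resulting Young measures satisfy the Tartar-Murat relation.
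The entropy kernels are boundary values of a conformal map from a slit
strip, and Schwarz reflection across the slits shows that these measures
are Dirac masses.
\end{abstract}
\maketitle

\section{Introduction}

We study the limit of vanishing noise in a noncooperative game in which
$N\ge2$ players steer a common scalar state,
\begin{equation}\label{dyn}
dX_s=\big(\alpha_1(s)+\dots+\alpha_N(s)\big)\,ds+\sqrt{2\e}\,dW_s,
\qquad s\le T.
\end{equation}
Here $W$ is a Brownian motion, $\e\in(0,1]$, and player $i$ chooses the
control $\alpha_i$ so as to minimize
\begin{equation}\label{cost}
\mathbb{E}\Big[\int_{s_0}^T\Big(\frac{c_i(X_s)}2\,\alpha_i(s)^2
+f_i(X_s)\Big)ds+g_i(X_T)\Big].
\end{equation}
In terms of the remaining time $t=T-s_0$ and the initial state $x$, the
value functions of a feedback Nash equilibrium solve the parabolic Nash
system
\begin{equation}\label{nash}
\begin{cases}
\partial_tV_i+c_i(x)H_i(p)=f_i(x)+\e\,\partial_x^2V_i,\\
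V_i(0,x)=g_i(x),
\end{cases}\qquad i=1,\dots,N,
\end{equation}
where
\begin{equation}\label{ham}
p_i=\frac{\partial_xV_i}{c_i},\qquad S=\sum_{j=1}^Np_j,\qquad
H_i(p)=Sp_i-\frac12p_i^2 .
\end{equation}
The equilibrium strategies are $\alpha_i=-p_i(T-s,X_s)$. The deterministic
game corresponds to the first-order Nash system
\begin{equation}\label{nash0}
\partial_tV_i+c_i(x)H_i(p)=f_i(x),\qquad V_i(0,x)=g_i(x).
\end{equation}
We assume throughout that
\begin{enumerate}
\item[(A1)] each $c_i$ is smooth, bounded together with its derivatives,
and $\inf c_i>0$;
\item[(A2)] $f_i$ and $g_i$ are Lipschitz and nondecreasing on $\R$, and
are not both constant.
\end{enumerate}
The last condition only removes players who never act. Monotonicity says
that all players want the state to move in the same direction, each
preferring that the others pay for it. It is the natural condition for
hyperbolicity. For $N=2$, the characteristic speeds are
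$S\pm\sqrt{p_1p_2}$, and they are not real when $p_1p_2<0$.

For fixed $\e>0$, systems such as \eqref{nash} and their relation to Nash
equilibria are well understood; see Friedman \cite{Fr} and
Bensoussan-Frehse \cite{BF}. For one player, and for zero-sum games, the
limit $\e\to0$ is settled by the comparison principle for viscosity
solutions. No such principle holds for \eqref{nash0}, and uniform
convergence of the value functions does not allow one to pass to the limit.
Strong convergence of the strategies is needed. We refer to Bressan
\cite{Br} for a survey of the difficulties.

The closest earlier result is due to Bressan-Shen \cite{BS1}. They treated
the first-order Nash system as a system of conservation laws, allowing more
general costs of control. They obtained global solutions and feedback
equilibria when the derivatives of the terminal costs have small total
variation and lie in a region of strict hyperbolicity. In the same regime,
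with $c_i$ constant and $f_i=0$, the limit $\e\to0$ follows from the theorem
of Bianchini-Bressan \cite{BB}. Bressan-Shen \cite{BS2} showed that the
problem is ill-posed outside the hyperbolic region. Bressan-Priuli
\cite{BP} studied the stationary, infinite-horizon version of
\eqref{dyn}--\eqref{cost} without noise, and solved it for two players with
monotone costs. A two-player game with bounded controls and no cost of
control was solved by Cardaliaguet-Plaskacz \cite{CP}; its equilibrium
payoff was shown to be unstable by Cardaliaguet \cite{Ca}. Averboukh
\cite{Av} used stochastic games to construct approximate equilibria with
memory, which does not involve solving \eqref{nash0}. To our knowledge, both
the global solvability of \eqref{nash0} and the compactness of the
equilibrium strategies as $\e\to0$ have been open for large data, even for
$N=2$.

In this paper we settle these two questions under (A1)--(A2), for every $N$
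and every $T$. Along a subsequence, the value functions converge locally
uniformly, the strategies converge in $L^q_{loc}$ for all $q<3$, and the
limit solves \eqref{nash0} almost everywhere (Theorem \ref{main}). The
derivatives of the costs need not be small or of bounded variation. They may
vanish, and they may coincide for different players.

The proof uses the compensated compactness method of Tartar \cite{Ta}, Murat
\cite{Mu} and DiPerna \cite{Di}. The pairing of entropies with disjoint
supports goes back to Serre \cite{Se}, and commutator relations for entropy
kernels were used by Lions-Perthame-Tadmor \cite{LPT}. To do without a
sup-norm bound, we use a technique of Chen-Perepelitsa \cite{ChP} for
isentropic gas dynamics: the commutator relation is derived for compactly
supported generating functions, and is then used to bound the support of the
Young measure. Rational Lax functions and slit maps are standard in the
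theory of smooth solutions of dispersionless integrable systems; see
Gibbons-Tsarev \cite{GT} and Takasaki-Takebe \cite{TT}. The main additional
steps are the uniform estimates of Sections 3--4 and the reflection argument
of Section 7, which takes the place of genuine nonlinearity.

The paper is arranged as follows. In Section 2, we construct the entropies
and describe the conformal map. In Section 3, we derive the estimates for
\eqref{nash} that are uniform in $\e$. In Section 4, we bound the entropy
dissipation measures. In Section 5, we prove the commutator relation for the
Young measures. In Sections 6--7, we show that these measures have bounded
support and then that they are Dirac masses. The main theorem is stated and
proved in Section 8.

\section{Entropy for the First-Order Nash System}

Differentiating \eqref{nash} in $x$, we obtain
\begin{equation}\label{sys}
\partial_tp_i+\partial_xH_i(p)=\e\,\partial_x^2p_i+h_i+\beta_i,
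\end{equation}
where
\[
h_i=\frac{f_i'}{c_i}\ge0,\qquad
\beta_i=-\frac{c_i'}{c_i}H_i+2\e\frac{c_i'}{c_i}\partial_xp_i
+\e\frac{c_i''}{c_i}p_i .
\]
The phase space is $\R^N_+=[0,\infty)^N$. On it,
\begin{equation}\label{Hpos}
H_i\ge0,\qquad \tfrac12S^2\le H:=\sum_iH_i\le S^2 .
\end{equation}
The principal part of \eqref{sys} is
\begin{equation}\label{cl}
\partial_tp_i+(S-p_i)\partial_xp_i+p_i\,\partial_xS=0 .
\end{equation}
For $N=2$, this system is not diagonalizable on the axes, and its slow field
loses genuine nonlinearity on the diagonal. For $N\ge3$, two speeds coincide
wherever three of the $p_i$ do.

A pair $\bP=(\eta,q)$ is an entropy pair if
$\nabla q=\sum_i\partial_i\eta\,\nabla H_i$ in $(0,\infty)^N$. One such pair
is
\begin{equation}\label{star}
\eta^*=\sum_ip_i(\ln p_i-1),\qquad
q^*=\sum_iH_i\big(\ln p_i-\tfrac12\big).
\end{equation}
The Hessian of $\eta^*$ is the quadratic form
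\[
Q=Q(p;v)=\sum_i\frac{v_i^2}{p_i}.
\]
For two pairs we write $\bP\wedge\tilde\bP=\eta\tilde q-q\tilde\eta$.

The other entropies come from the function
\begin{equation}\label{L}
L(z;p)=z^{1-N}\prod_{i=1}^N(z-p_i),\qquad G=\ln|L| .
\end{equation}
For real $z$, we have
\begin{equation}\label{Gz}
zG_z=1-\sum_ia_i,\qquad a_i:=\frac{p_i}{p_i-z},\qquad
z\,\partial_za_i=a_i^2-a_i .
\end{equation}
For a proper subset $I\subsetneq\{1,\dots,N\}$, put $k_I=N-|I|$ and define
the \emph{gap}
\[
\Gamma_I(p)=\{z>0:\ p_i<z<p_j\ \text{ for all } i\in I,\ j\notin I\}
\subset(0,S).
\]
We call $\Psi\in C^\infty(\R)$ \emph{admissible} if $\Psi'$ has compact
support and $\Psi=0$ near $-\infty$. For such $\Psi$, set
\begin{equation}\label{pair}
\eta_I^\Psi=\int_{\Gamma_I}\Psi(G)\,dz,\qquad
q_I^\Psi=\int_{\Gamma_I}(S-z)\Psi(G)\,dz .
\end{equation}

\begin{lemma}\label{l:ent}
The pair \eqref{pair} is continuous on $\R^N_+$ and is a smooth entropy pair
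in $(0,\infty)^N$. There is $C=C(N,\Psi)$ such that
\begin{enumerate}
\item[(i)] $|\eta_I^\Psi|\le CS$ and $|q_I^\Psi|\le CS^2$;
\item[(ii)] if $\Psi$ has compact support, then
$|\eta_I^\Psi|\le CS^{1-1/N}$ and $|q_I^\Psi|\le CS^{2-1/N}$;
\item[(iii)] $|\partial_i\eta_I^\Psi|\le C\big(1+\ln(S/p_i)\big)$ in
$(0,\infty)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Continuity follows by dominated convergence, and (i) is clear. Let
$p\in(0,\infty)^N$. Then $G\to-\infty$ as $z\to p_i$ and $G\to+\infty$ as
$z\to0$. Hence $F=\mathbf 1_{\Gamma_I}\Psi(G)$ is smooth in $(z,p)$ and is
constant near $z=0$. For a smooth solution of \eqref{cl},
\[
G_t+(S-z)G_x=\sum_i\frac{(p_i-z)\partial_xp_i-p_iS_x}{p_i-z}=S_x\,zG_z .
\]
Therefore $F_t+((S-z)F)_x=S_x(zF)_z$. Integration in $z$ shows that
\eqref{pair} is an entropy pair.

If $0<z<S$ and $G\le R$, then $\prod_i|z-p_i|\le e^RS^{N-1}$. Thus $z$ lies
within distance $(e^RS^{N-1})^{1/N}$ of some $p_i$. This gives (ii).

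For (iii), let $\supp\Psi'\subset[-R,R]$, $u=|z-p_i|$ and $K=4N$. It suffices
to bound the integral of $1/u$ over $\{0<z<S,\ |G|\le R\}$. The part where
$u\ge p_i/K$ contributes at most $2\ln(KS/p_i)$. The part where
$u/K\le|p_j-p_i|\le Ku$ for some $j$ contributes at most $4N\ln K$. On the
remaining part, $z\ge(K-1)u$, and for each $j$ either $z-p_j$ has the sign of
$z-p_i$ or $|z-p_j|\ge(K-1)u$. There
\[
|G_z|=\Big|\sum_j\frac1{z-p_j}-\frac{N-1}z\Big|
\ge\frac1u\Big(1-\frac{2(N-1)}{K-1}\Big)\ge\frac1{2u}.
\]
Since $G$ takes each value at most $2N$ times,
$\int_{\{|G|\le R\}}|G_z|\,dz\le4NR$.
\end{proof}

We next describe the entropy kernels. Let $n(p)$ be the number of positive
entries of $p\in\R^N_+$, and let $\sigma_k(p)$ be the elementary symmetric
polynomials. By \eqref{Gz}, $G$ is a strictly concave function of $\ln z$ on
each gap. On the negative axis,
\begin{equation}\label{neg}
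|L(-w)|=w+S+\frac{\sigma_2}{w}+\dots+\frac{\sigma_N}{w^{N-1}}
\end{equation}
is convex in $w>0$. Define
\[
r_I(p)=\sup_{\Gamma_I}|L|\in[0,\infty],\qquad r_*(p)=\inf_{z<0}|L|\ \ge S,
\]
with $r_I=0$ if $\Gamma_I$ is empty. These are the Riemann invariants of
\eqref{cl}: $r_*$ belongs to the fast family and the $r_I$ to the slow
families. The following facts are immediate from \eqref{L} and \eqref{neg}.
We write $I_0(p)=\{i:p_i=0\}$.
\begin{enumerate}
\item[(a)] For each $k$, at most one gap with $k_I=k$ is nonempty. There is
none if $k>n(p)$.
\item[(b)] If $k_I<n(p)$, then $r_I<\infty$. If $n(p)\ge2$, then
$r_{I_0(p)}=\infty$.
\item[(c)] If $k_I=1$, then $r_I\le\max_ip_i\le r_*$, and $r_I<r_*$ when
$n(p)\ge2$. If $n(p)=1$, then $r_{I_0(p)}=r_*=S$.
\end{enumerate}

Put $\bJ(z)=(z,\,Sz-\frac12z^2)$. To an interval $(z_1,z_2)$ we attach the
pair $\bJ(z_2)-\bJ(z_1)$, and to the empty set the zero pair. If two
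intervals have lengths $w,\tilde w$ and midpoints $m,\tilde m$, their pairs
satisfy
\begin{equation}\label{wedge}
\bP\wedge\tilde\bP=w\tilde w\,(m-\tilde m).
\end{equation}
For $\lambda>0$, let
\begin{align*}
\bX_I(\lambda)&=\text{the pair of the interval }
\{z\in\Gamma_I:|L|>\lambda\},\\
\bX_*(\lambda)&=\text{the pair of the interval }\{z<0:|L|<\lambda\}.
\end{align*}
Thus $\bX_I(\lambda)\ne0$ exactly when $r_I>\lambda$, and
$\bX_*(\lambda)\ne0$ exactly when $r_*<\lambda$.

These kernels are the jumps of one holomorphic function. On the upper
half-plane $\HH$, with arguments in $(0,\pi)$, let
\[
\Lambda_p(z)=\sum_i\log(z-p_i)-(N-1)\log z .
\]
If $n(p)\le1$, let $\Omega(p)=\{0<\im\omega<\pi\}$. If $n=n(p)\ge2$, let
$\Omega(p)$ be the strip $\{0<\im\omega<n\pi\}$ with the following slits
removed:
\[
\{\ln\lambda+\ii\pi:\ \lambda\ge r_*\},\qquad
\{\ln\lambda+\ii k_I\pi:\ 0<\lambda\le r_I\}\quad(k_I<n).
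\]
By (b) and (c), $\Omega(p)$ is connected.

\begin{lemma}\label{l:conf}
The map $\Lambda_p$ is a conformal bijection from $\HH$ onto $\Omega(p)$.
Let $Z(\omega)=Z(\omega;p)$ be its inverse, extended by zero above the strip.
Then $|Z(\omega)|\le S+|e^\omega|$, and the following hold.
\begin{enumerate}
\item[(i)] For each integer $k\ge1$, $Z$ extends continuously to the line
$\im\omega=k\pi$ from below and from above. The respective values
$Z_k^-(\lambda)$ and $Z_k^+(\lambda)$ at $\ln\lambda+\ii k\pi$ satisfy
\begin{equation}\label{jump}
\bJ(Z_k^-(\lambda))-\bJ(Z_k^+(\lambda))
=\sum_{k_I=k}\bX_I(\lambda)-\delta_{k1}\bX_*(\lambda).
\end{equation}
They are real unless $\ln\lambda+\ii k\pi\in\Omega(p)$.
\item[(ii)] Let $n=n(p)\ge2$, $S\le M$, and
$\theta\in(\pi,n\pi)\setminus\pi\mathbb Z$. Then
$e^{s/(n-1)}|Z(s+\ii\theta)|\le C(N,M,\theta)$ for $s\in\R$, and
\[
\lim_{s\to+\infty}e^{s/(n-1)}Z(s+\ii\theta)
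=\sigma_n(p)^{1/(n-1)}\,e^{\ii(n\pi-\theta)/(n-1)} .
\]
\item[(iii)] If $n(p)=n(\tilde p)\ge2$ and $\Omega(p)=\Omega(\tilde p)$, then
$\tilde p$ is a permutation of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n(p)\le1$, then $L=z-S$ and $Z=S+e^\omega$ in the strip, and the claims
are checked directly. Let $n=n(p)\ge2$. The derivative of $\Lambda_p$ with
respect to $\log z$ is $1+\sum_ip_i/(z-p_i)$, which has negative imaginary
part. Since $\log z$ ranges over a convex set, integration along segments
shows that $\Lambda_p$ is injective.

On the real axis, $\Lambda_p$ equals $G+\ii\pi$ on $(-\infty,0)$,
$G+\ii k_I\pi$ on $\Gamma_I$, and $G$ on $(\max_ip_i,\infty)$. Also
$|G|\to\infty$ at $0$, at the $p_i$, and at infinity. Hence the boundary
values cover each edge of the strip once and each slit twice, and the
boundary of $\Lambda_p(\HH)$ is contained in these edges and slits. By the
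maximum principle, $0<\im\Lambda_p<n\pi$. Near a real point, $\HH$ is mapped
to the upper side of the corresponding line if $G_z>0$, and to the lower side
if $G_z<0$. Both sides of each slit are thus covered from neighborhoods of
the real axis. By injectivity, the open set $\Lambda_p(\HH)$ does not meet
the slits. Since $\Omega(p)$ is connected, $\Lambda_p(\HH)=\Omega(p)$. The
bound on $Z$ follows from $|L|\ge|z|-S$ for $|z|\ge S$.

The same description gives (i). On a slit coming from a gap, $Z_k^-$ is the
right endpoint of $\{z\in\Gamma_I:|L|>\lambda\}$ and $Z_k^+$ is the left
endpoint. This remains true on the top edge, where the left endpoint is $0$.
On the slit coming from the negative axis, $Z_1^-$ is the left endpoint of
$\{z<0:|L|<\lambda\}$ and $Z_1^+$ is the right endpoint. There is no jump
elsewhere.

For (ii), note that $\im\Lambda_p(z)\le\pi+CS/|z|$. Hence
$|Z(s+\ii\theta)|\le C(N,M,\theta)$, and then
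$e^s=|Z|^{1-n}\prod_{p_i>0}|Z-p_i|$ gives the stated bound. In particular
$Z\to0$ as $s\to+\infty$. The limit follows from
\[
s+\ii\theta=\ln\sigma_n(p)+\ii n\pi-(n-1)\log Z+o(1).
\]

For (iii), $\phi=\Lambda_{\tilde p}^{-1}\circ\Lambda_p$ is an automorphism of
$\HH$, hence a M\"obius map, and $L(\phi(z);\tilde p)=L(z;p)$. So $\phi$
permutes the poles $0$ and $\infty$. By (ii), it fixes $0$. Since $L\sim z$ at
infinity, $\phi$ is the identity.
\end{proof}

We define a last family of kernels by
\[
\bY_k(\lambda)=\im\bJ(Z_k^\pm(\lambda)).
\]
The first component of $\bY_k(\lambda)$ is positive if
$\ln\lambda+\ii k\pi\in\Omega(p)$. Otherwise $\bY_k(\lambda)=0$.

\begin{definition}\label{def}
A function $V\in C([0,T]\times\R;\R^N)$ with $V(0,\cdot)=g$ is an
\emph{entropy solution} of \eqref{nash0} if the following hold.
\begin{enumerate}
\item[(i)] The functions $p_i=\partial_xV_i/c_i$ are nonnegative and lie in
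$L^3_{loc}([0,T]\times\R)$, the derivatives $\partial_tV_i$ lie in
$L^{3/2}_{loc}([0,T]\times\R)$, and \eqref{nash0} holds almost everywhere.
\item[(ii)] With the convention $0\ln0=0$, we have
$h_i\ln p_i\in L^1_{loc}$ and
\[
\partial_t\eta^*(p)+\partial_xq^*(p)
\le\sum_i\Big(h_i-\frac{c_i'}{c_i}H_i(p)\Big)\ln p_i
\]
in the sense of distributions on $[0,T)\times\R$, with initial value
$\eta^*(g_1'/c_1,\dots,g_N'/c_N)$.
\end{enumerate}
\end{definition}

\section{Uniform Estimates for the Solutions of the Parabolic Nash System}

The functions $y_i=\partial_xV_i=c_ip_i$ solve
\begin{equation}\label{y}
\partial_ty_i+\partial_x\big((S-\tfrac12p_i)\,y_i\big)
=\e\,\partial_x^2y_i+f_i',\qquad y_i(0,\cdot)=g_i' .
\end{equation}
For fixed $\e$, Duhamel's formula and the contraction principle give a unique
local solution in $L^\infty$, which continues as long as it stays bounded.
For $t>0$ it lies in $W^{1,2}_{q,loc}$ for all $q<\infty$, and $\partial_xy$
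is bounded on compact time intervals. Viewed as a linear equation with
bounded drift, \eqref{y} has a strictly positive fundamental solution
\cite{Ar}. By (A2), therefore, $p_i>0$ for $t>0$.

We work on the part of $[0,T]$ where the solution exists; Lemma \ref{l:mod}
will show that this is all of $[0,T]$. We omit the index $\e$. Constants $C$,
and the bounds implicit in $O(\cdot)$, depend only on $N$, $T$, the $c_i$, and
the Lipschitz constants of the $f_i$ and $g_i$.

\subsection{Estimate I: The Value Functions}
Let $\hat f_i$ and $\hat g_i$ be mollifications of $f_i$ and $g_i$ at scale
one, and put
\[
U_i=\frac{V_i-\hat g_i-t\hat f_i}{c_i},\qquad U=\sum_iU_i .
\]

\begin{lemma}\label{l:val}
We have $\sum_i|U_i|\le C_0$ with $C_0$ independent of $\e$, and
\begin{equation}\label{U}
\begin{gathered}
\partial_xU_i=p_i+O(1),\qquad \partial_x^2U_i=\partial_xp_i+O(1+S),\\
\partial_tU_i=-H_i+\e\,\partial_xp_i+O(1+S).
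\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The function $u_i=c_iU_i$ is initially $O(1)$, and
$(\partial_t-\e\partial_x^2)u_i=-c_iH_i+O(1)$. Since $H_i\ge0$, we get
$u_i\le C$. For $u=\sum_iu_i$ we have $S\le C(1+|u_x|)$, so \eqref{Hpos} gives
$u_t+Cu_x^2-\e u_{xx}\ge-C$. The maximum principle yields $u\ge-C$, and hence
each $u_i$ is bounded below. Now \eqref{U} follows from \eqref{nash}.
\end{proof}

\subsection{Estimate II: Entropy Dissipation and Higher Integrability}
Here $Q$ stands for $Q(p;\partial_xp)$.

\begin{lemma}\label{l:L3}
For every $x_0\in\R$,
\[
\sup_t\int_{x_0}^{x_0+1}S\ln^+S\,dx
+\iint_{\{x_0<x<x_0+1\}}\Big(S^3+\e Q+\sum_ih_i|\ln p_i|\Big)dx\,dt\le C .
\]
\end{lemma}

\begin{proof}
Put $\eta_{ij}=|p_i-p_j|$ and $q_{ij}=(S-\frac{p_i+p_j}2)\eta_{ij}$. From
\eqref{sys} and Kato's inequality,
\begin{align}
\partial_t\eta^*+\partial_xq^*+\e Q
&=\e\,\partial_x^2\eta^*+\sum_i(h_i+\beta_i)\ln p_i,\label{e1}\\
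\partial_t\eta_{ij}+\partial_xq_{ij}
&\le\e\,\partial_x^2\eta_{ij}+|h_i+\beta_i-h_j-\beta_j|.\label{e2}
\end{align}
Direct computation gives
\begin{align*}
Sq^*-H\eta^*&=\frac12SH-\frac12\sum_{i<j}p_ip_j(p_i-p_j)\ln\frac{p_i}{p_j},\\
H_j\eta_{ij}-p_jq_{ij}&=\frac12p_ip_j|p_i-p_j| .
\end{align*}
For every $\delta>0$ we have $s(1-s)|\ln s|\le\delta+C_\delta s(1-s)$ on
$(0,1]$. By this and \eqref{Hpos}, there is $K_1=K_1(N)$ such that
\begin{equation}\label{coerc}
Sq^*-H\eta^*+K_1\sum_{i<j}(H_j\eta_{ij}-p_jq_{ij})\ge\frac18S^3 .
\end{equation}

Let $\varphi=1/\cosh(x-x_0)$, so that $|\varphi'|,|\varphi''|\le\varphi$. For
$K\ge C_0+1$, to be chosen, we multiply \eqref{e1} by
$\psi=\varphi\,(K-U)$ and \eqref{e2} by $\psi_j=K_1\varphi\,(C_0+U_j)\ge0$.
Set
\[
\mathcal E(t)=\int\Big(\eta^*\psi+\sum_{i<j}\eta_{ij}\psi_j\Big)dx .
\]
We move all derivatives onto $\psi$ and $\psi_j$ and insert \eqref{U}. The
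cubic terms combine into the left side of \eqref{coerc}, and we obtain
\begin{align}
\frac{d\mathcal E}{dt}
&+\int\psi\Big(\e Q+\sum_ih_i|\ln p_i|\Big)dx+\frac18\int\varphi S^3dx
\notag\\
&\le2\e\int\varphi\Big(-\eta^*S_x+K_1\sum_{i<j}\eta_{ij}\partial_xp_j\Big)dx
\label{dE}\\
&\quad+C_K\int\varphi\Big((1+S)^{5/2}+\e(1+S)Q^{1/2}\Big)dx .\notag
\end{align}
Here we used $|\partial_xp_i|\le p_i^{1/2}Q^{1/2}$ and
$p_i^{1/2}|\ln p_i|\le C(1+S)$ for the terms containing $\beta_i$.

We have $\eta^*=S\ln S+O(S)$, and $S\ln S\,S_x$ is the $x$-derivative of a
function of size $O((1+S)^{5/2})$. Also
$S|\partial_xp_j|\le S^{3/2}Q^{1/2}$. Since $\e\le1$, the first term on the
right of \eqref{dE} is therefore at most
\[
\int\varphi\Big(\frac1{32}S^3+C_1\e Q+C(1+S)^{5/2}\Big)dx,
\]
with $C_1$ independent of $K$. Choose $K=C_0+C_1+2$. By Young's inequality,
the terms of lower order are at most $\int\varphi(\frac1{32}S^3+\e Q)\,dx+C$.
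Hence
\[
\frac{d\mathcal E}{dt}
+\int\varphi\Big(\frac1{16}S^3+\e Q+\sum_ih_i|\ln p_i|\Big)dx\le C .
\]
Finally, $\mathcal E(0)\le C$ and
$\mathcal E(t)\ge\frac12\int\varphi S\ln^+S\,dx-C$.
\end{proof}

\subsection{Estimate III: Modulus of Continuity}

\begin{lemma}\label{l:mod}
The solution exists on $[0,T]$, and
\begin{equation}\label{mod}
\sup_{t,x}\int_x^{x+r}S\,dx'\le\mu(r):=\frac{C}{\ln(1/r)}
\qquad\text{for }0<r\le\tfrac12 .
\end{equation}
The family $\{V^\e\}$ is precompact in $C_{loc}([0,T]\times\R)$.
\end{lemma}

\begin{proof}
Estimate \eqref{mod} follows from Lemma \ref{l:L3} and the inequality
$S\le r^{-1/2}+2S\ln^+S/\ln(1/r)$.

For existence, fix $\e$ and allow constants to depend on it. Let
$\mathcal G_s$ be the heat kernel and $M=\sup_{t'\le t}\|S(t')\|_\infty$.
Suppose that $M\ge2$ and $M^{-2}\le t$. For $s\le2M^{-2}$, \eqref{mod} gives
$\mathcal G_s*S\le Cs^{-1/2}\mu(1/M)$. Since also $\mathcal G_s*S\le M$, for
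$s\le M^{-2}$ we have
\[
|\partial_x\mathcal G_s|*S^2\le Cs^{-1/2}M\,\mathcal G_{2s}*S
\le CM^{3/2}s^{-3/4}\mu(1/M)^{1/2}.
\]
Duhamel's formula for \eqref{y} on $[t-M^{-2},t]$ now yields
\[
\|S(t)\|_\infty\le C+CM\mu(1/M)^{1/2}.
\]
The right side is $o(M)$ as $M\to\infty$, which excludes blow-up.

By Lemma \ref{l:val} and \eqref{mod}, the $V^\e$ are locally bounded and
equicontinuous in $x$. By \eqref{nash} and Lemma \ref{l:L3}, any fixed
mollification of $V^\e$ in $x$ has a time derivative bounded in
$L^{3/2}(0,T)$, uniformly in $x$ and $\e$. So the $V^\e$ are also
equicontinuous in $t$.
\end{proof}

\section{$L^1$--Bounds for the Entropy Dissipation Measures}

The Hessian of $\eta_I^\Psi$ is not dominated by $Q$, because it can be large
where two of the $p_i$ are close. We show that its singular part is negative,
up to terms that belong to gaps further to the left.

Fix $p\in(0,\infty)^N$ and $v\in\R^N$, and put $\xi_i=v_i/p_i$, so that
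$Q=\sum_ip_i\xi_i^2$. With $a_i$ as in \eqref{Gz}, define
\[
D(z)=\min_{\tau\in\R}\sum_ia_i^2(\xi_i-\tau)^2,\qquad
\cD_I(R)=\int_{\Gamma_I\cap\{|G|\le R\}}D(z)\,dz .
\]

\begin{lemma}\label{l:hess}
Let $\Psi$ be admissible with $\supp\Psi'\subset[-R,R]$, and let
$\eta=\eta_I^\Psi$. There are constants $C=C(N,\Psi)$ and $C_N$ such that
\begin{equation}\label{h1}
|\nabla^2\eta[v,v]|\le C\big(Q+\cD_I(R)\big).
\end{equation}
If, in addition, $\Psi'\ge0$ everywhere and $\Psi'\ge1$ on $[1-R,R-1]$, then
\begin{equation}\label{h2}
\cD_I(R-1)\le-\nabla^2\eta[v,v]+CQ+C\sum_{I'\subsetneq I}\cD_{I'}(R+C_N).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Gamma_I$ is nonempty. The proof has four steps.

{\it Step 1. A formula for the Hessian.} Let a dot denote the derivative in
$p$ in the direction $v$. Then $\dot G=\sum a_i\xi_i$,
$\ddot G=-\sum a_i^2\xi_i^2$, and
$\nabla^2\eta[v,v]=\int_{\Gamma_I}(\Psi''\dot G^2+\Psi'\ddot G)\,dz$. Put
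$A=\sum a_i-1=-zG_z$. For a smooth function $\tau(z)$ on $\Gamma_I$, set
\[
E[\tau]=\dot G+z\tau G_z=\sum_ia_i\xi_i-A\tau=\sum_ia_i(\xi_i-\tau)+\tau .
\]
We write $\dot G^2=E^2-G_z(2z\tau\dot G+z^2\tau^2G_z)$ and integrate by parts.
There are no boundary terms, since $\Psi'(G)$ has compact support in
$\Gamma_I$. We then use
\[
z\dot G_z=\sum(a_i^2-a_i)\xi_i,\qquad z^2G_{zz}=-\sum a_i^2+2\sum a_i-1,
\]
which follow from \eqref{Gz}. The result is
\begin{equation}\label{hess}
\nabla^2\eta[v,v]=\int_{\Gamma_I}\Big\{\Psi''(G)E^2
+\Psi'(G)\Big(\tau^2+2z\tau'E-\sum_ia_i^2(\xi_i-\tau)^2\Big)\Big\}dz .
\end{equation}

{\it Step 2. Proof of \eqref{h1}.} Let
\[
B=\sum a_i^2,\qquad \tau_0=\frac1B\sum a_i^2\xi_i,\qquad
\Theta=\frac1B\sum a_i^2\xi_i^2 .
\]
The minimum defining $D$ is attained at $\tau_0$. Moreover
$\tau_0^2\le\Theta$ and $D\le B\Theta$. On $\Gamma_I$ we have $a_i<0$ for
$i\in I$ and $a_i>1$ for $i\notin I$. In particular $B\ge1$, so that
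\begin{equation}\label{Theta}
\int_{\Gamma_I}\Theta\,dz\le\sum_i\xi_i^2\int_\R\min\{1,a_i^2\}\,dz=4Q .
\end{equation}
By \eqref{Gz}, $z\tau_0'=\frac2B\sum a_i^3(\xi_i-\tau_0)$. The Cauchy-Schwarz
inequality gives
\begin{equation}\label{tau0}
(z\tau_0')^2+E[\tau_0]^2\le C(D+\Theta).
\end{equation}
Taking $\tau=\tau_0$ in \eqref{hess} proves \eqref{h1}.

{\it Step 3. The part with a sign.} Write $A=A_+-A_-$, where
\[
A_+=\sum_{i\notin I}a_i,\qquad A_-=1+\sum_{i\in I}|a_i| .
\]
On the set $\{A_+\ge2A_-\}$ we have $A\ge1$ and
$\sqrt B\le A_++A_-\le3A$. There we define $\tau_1=A^{-1}\sum a_i\xi_i$. It
satisfies
\[
E[\tau_1]=0,\quad \tau_1^2\le9N\Theta,\quad
\tau_1-\tau_0=\frac{E[\tau_0]}A,\quad
z\tau_1'=\frac{B(\tau_0-\tau_1)+\tau_1}{A}.
\]
Let $\kappa\in[0,1]$ be a fixed smooth function of $A_+/A_-$, equal to $0$
when this ratio is at most $2$ and to $1$ when it is at least $3$. Since
$z\partial_z\ln|a_i|=a_i-1$, we have $|z\kappa'|\le C\sqrt B\le CA$ on the
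support of $\kappa$. Take $\tau=(1-\kappa)\tau_0+\kappa\tau_1$. The formulas
above and \eqref{tau0} give
\[
E[\tau]=(1-\kappa)E[\tau_0],\qquad \tau^2\le C\Theta,\qquad
(z\tau')^2\le C(D+\Theta).
\]
Hence \eqref{hess} and \eqref{Theta} imply
\begin{equation}\label{h3}
\cD_I(R-1)\le-\nabla^2\eta[v,v]+CQ+C\int_{\mathcal B}D\,dz,
\end{equation}
where $\mathcal B=\Gamma_I\cap\{|G|\le R,\ A_+\le3A_-\}$.

{\it Step 4. Transfer to the gaps on the left.} Let $\ell\ge0$ be the left
endpoint of $\Gamma_I$, and let $z=\ell+u\in\mathcal B$. Then
\[
\sqrt B\le4A_-\le4(1+N\ell/u).
\]
If $u\ge\ell/4$, this gives $D\le C\Theta$. By \eqref{Theta}, such points
contribute at most $CQ$ to \eqref{h3}. This covers the case $I=\emptyset$.

Let $u<\ell/4$. For $j\notin I$, we have $a_j\le8N\ell/u$ and $p_j\ge\ell$,
so $p_j-z\ge u/(8N)$. Hence $|z-p_j|$ is comparable to $u+|p_j-\ell|$ for
every $j$, with constants depending only on $N$. For at least half of the
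$u'\in(u,2u)$, in the sense of measure, the point $z'=\ell-u'$ is at distance
at least $u/(4N)$ from every $p_j$. For these points, $|z'-p_j|$ is also
comparable to $u+|p_j-\ell|$, and $z'$ is comparable to $z$. Consequently
$|G(z')-G(z)|\le C_N$ and $D(z)\le CD(z')$. Thus
\[
D(\ell+u)\le\frac Cu\int_u^{2u}
\big(D\,\mathbf 1_{\{|G|\le R+C_N\}}\big)(\ell-u')\,du' .
\]
We integrate in $u$ and use Fubini's theorem. Apart from finitely many
points, $(0,\ell)$ is covered by the gaps $\Gamma_{I'}$ with $I'\subsetneq I$.
So \eqref{h3} gives \eqref{h2}.
\end{proof}

\begin{proposition}\label{p:diss}
Let $(\eta,q)=(\eta_I^\Psi,q_I^\Psi)$ with $\Psi$ admissible. Then
\begin{equation}\label{diss}
\partial_t\eta(p^\e)+\partial_x\big(q(p^\e)-\e\,\partial_x\eta(p^\e)\big)
\quad\text{is bounded in }L^1_{loc}((0,T)\times\R),
\end{equation}
and $\e\,\partial_x\eta(p^\e)\to0$ in $L^{3/2}_{loc}$ as $\e\to0$.
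\end{proposition}

\begin{proof}
Take $v=\partial_xp^\e$ in the notation above. The expression in \eqref{diss}
equals
\[
-\e\nabla^2\eta[v,v]+\sum_i\partial_i\eta\,(h_i+\beta_i).
\]
Lemma \ref{l:ent}(iii) gives $p_i|\partial_i\eta|+p_i|\partial_i\eta|^2\le CS$.
Therefore $|\partial_x\eta|\le CS^{1/2}Q^{1/2}$, and
\[
\Big|\sum_i\partial_i\eta\,(h_i+\beta_i)\Big|
\le C\Big((1+S)^2+\e Q+\sum_ih_i|\ln p_i|\Big).
\]
By Lemma \ref{l:L3}, $\e\,\partial_x\eta$ is $O(\sqrt\e)$ in $L^{3/2}_{loc}$,
and the last sum is bounded in $L^1_{loc}$. For
$0\le\phi\in C_c^\infty((0,T)\times\R)$ and every admissible $\Psi$, it
follows with Lemma \ref{l:ent}(i) that
\[
\sup_\e\Big|\e\iint\phi\,\nabla^2\eta_I^\Psi[v,v]\,dx\,dt\Big|<\infty .
\]
We multiply \eqref{h2} by $\e\phi$ and integrate. Induction on $|I|$, starting
from $I=\emptyset$, gives
\[
\sup_\e\ \e\iint\phi\,\cD_I(R)\,dx\,dt<\infty
\qquad\text{for all $I$ and all $R>0$.}
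\]
Now \eqref{h1} proves \eqref{diss}.
\end{proof}

\section{Compensated Compactness and the Commutator Relation}

Let $\e\to0$ along any sequence. By Lemma \ref{l:L3} and the fundamental
theorem on Young measures \cite{Ba}, there are a subsequence and probability
measures $\nu_{t,x}$ on $\R^N_+$ such that
$\int S^3d\nu_{t,x}\in L^1_{loc}$ and
\begin{equation}\label{ym}
F(p^\e)\rightharpoonup\la F\ra:=\int F\,d\nu_{t,x}\qquad\text{in }L^1_{loc}
\end{equation}
for every continuous $F$ with $F=o(|p|^3)$ at infinity. For pairs satisfying
\begin{equation}\label{growth}
|\eta|\le C(1+S),\qquad |q|\le C(1+S)^2,
\end{equation}
we define the commutator
\[
[\bP,\tilde\bP]=\la\bP\wedge\tilde\bP\ra-\la\bP\ra\wedge\la\tilde\bP\ra .
\]
By dominated convergence, it is continuous under pointwise limits of pairs
that satisfy \eqref{growth} uniformly.

\begin{proposition}\label{p:comm}
For almost every $(t,x)$,
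\begin{equation}\label{comm}
[\bX_I(\lambda),\bX_{I'}(\lambda')]=0
\qquad\text{for all $I,I'$ and all $\lambda,\lambda'>0$.}
\end{equation}
\end{proposition}

\begin{proof}
Let $\bP=(\eta,q)$ and $\tilde\bP=(\tilde\eta,\tilde q)$ be pairs of the form
\eqref{pair} with compactly supported generating functions. We have no $L^2$
bound for the fluxes, so we use the div-curl lemma in the form of Varadhan's
interaction identity (cf.\ Golse-Perthame \cite{GP}).

Fix $\phi\in C_c^\infty((0,T)\times\R)$ and put
\[
a=\phi\,\eta(p^\e),\qquad
b=\phi\big(q(p^\e)-\e\,\partial_x\eta(p^\e)\big),\qquad
d=\partial_ta+\partial_xb .
\]
Define $\tilde a,\tilde b,\tilde d$ in the same way. By Proposition
\ref{p:diss}, $d$ is bounded in $L^1$, $a\rightharpoonup\phi\la\eta\ra$ in
$L^3$, and $b\rightharpoonup\phi\la q\ra$ in $L^{3/2}$. Let $\rho_r$ be an even
mollifier in $x$, supported in $[-r,r]$, and let
$K_r(x)=\mathbf 1_{\{x>0\}}-\int_{-\infty}^x\rho_r$. We integrate the time
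derivative of $\iint K_r(x-x')a(t,x)\tilde a(t,x')\,dx\,dx'$ over $(0,T)$. Since
$K_r'=\delta_0-\rho_r$ and $|K_r|\le\mathbf 1_{[-r,r]}$, estimate \eqref{mod}
gives
\[
\Big|\iint\big(a\tilde b-b\tilde a\big)
-\iint\big((\rho_r*a)\,\tilde b-b\,(\rho_r*\tilde a)\big)\Big|
\le C\mu(r)\big(\|d\|_{L^1}+\|\tilde d\|_{L^1}\big).
\]
For fixed $r$, the functions $\rho_r*a$ and $\rho_r*\tilde a$ are bounded in
$L^\infty\cap W^{1,1}$, because
$\partial_t(\rho_r*a)=\rho_r*d-\rho_r'*b$. Hence they converge strongly in
$L^3$. By Lemma \ref{l:ent}(ii), $|\bP\wedge\tilde\bP|\le CS^{3-2/N}$, so
\eqref{ym} applies to the first integral. Letting $\e\to0$ and then $r\to0$,
we obtain $\iint\phi^2[\bP,\tilde\bP]\,dx\,dt=0$. Thus $[\bP,\tilde\bP]=0$
almost everywhere.

Choose a countable family of functions $\Psi\in C_c^\infty(\R;[0,1])$ such that
each $\mathbf 1_{(\ln\lambda,\infty)}$ is a pointwise limit of a sequence from
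the family. Outside a single null set, all the corresponding commutators
vanish. Passing to the limit gives \eqref{comm}.
\end{proof}

From here to the end of Section 7, $\nu$ is any probability measure on
$\R^N_+$ that satisfies $\la S^3\ra<\infty$ and \eqref{comm}.

\begin{proposition}\label{p:all}
The commutator of any two of the kernels $\bX_I(\lambda)$,
$\bX_*(\lambda')$, $\bY_k(\lambda'')$, of the same or of different types,
vanishes.
\end{proposition}

\begin{proof}
Let $\bP$ be a real pair that satisfies \eqref{growth} and commutes with every
$\bX_I(\lambda)$. Put $F(\omega)=[\bP,\bJ(Z(\omega))]$. By Lemma \ref{l:conf}
and dominated convergence, $F$ is holomorphic in each strip
$(k-1)\pi<\im\omega<k\pi$, $k\ge1$, and extends continuously to its closure.
By \eqref{jump}, it has no jump across the lines $\im\omega=k\pi$ with
$k\ge2$. Since $F=0$ for $\im\omega>N\pi$, Morera's theorem and the identity
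theorem give $F=0$ for $\im\omega>\pi$.

Let $0<\im\omega<\pi$ and $\lambda=e^\omega$. The nonzero roots of the
polynomial $\prod_i(z-p_i)-\lambda z^{N-1}$ are simple and not real. They are
the nonzero numbers among $Z(\omega+2\pi\ii j)$, $j\ge0$, and
$\overline{Z(\bar\omega+2\pi\ii j)}$, $j\ge1$. The sum of the roots is
$S+\lambda$, and the sum of their squares is
$\sum p_i^2+2S\lambda+\lambda^2$. Hence
\[
\sum_{j\ge0}\bJ\big(Z(\omega+2\pi\ii j)\big)
+\sum_{j\ge1}\overline{\bJ\big(Z(\bar\omega+2\pi\ii j)\big)}
=\sum_i\bJ(p_i)+\big(\lambda,-\tfrac12\lambda^2\big).
\]
The pair $\bP$ commutes with constants. It also commutes with
$\bJ(p_i)=\sum_{I\not\ni i}\bX_I(0+)$. Thus $F=0$ in the lowest strip as well.

Taking boundary values, we find that $\bP$ commutes with every
$\bY_k(\lambda)$ and, by \eqref{jump}, with every $\bX_*(\lambda)$. We apply
this first to $\bP=\bX_I(\lambda)$, and then to $\bP=\bX_*(\lambda)$ and
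$\bP=\bY_k(\lambda)$.
\end{proof}

We will use the following consequence. Let $\bP,\bP_1,\bP_2$ be sums of
kernels. Suppose that $\la\bP\ra\ne0$, and that $\bP$ vanishes wherever $\bP_1$
or $\bP_2$ is nonzero. Then $\la\bP\ra\wedge\la\bP_j\ra=0$, so both vectors
$\la\bP_j\ra$ are multiples of $\la\bP\ra$. Therefore
\begin{equation}\label{par}
\la\bP_1\wedge\bP_2\ra=\la\bP_1\ra\wedge\la\bP_2\ra=0 .
\end{equation}

\section{Reduction of the Young Measures: The Fast Family}

\begin{proposition}\label{p:fast}
The function $r_*$ is $\nu$-almost everywhere constant. In particular, since
$S\le r_*$, the support of $\nu$ is bounded.
\end{proposition}

\begin{proof}
Otherwise there are $0<\lambda_1<\lambda_2$ with $\nu\{r_*<\lambda_1\}>0$ and
$\nu\{r_*>\lambda_2\}>0$. We may assume that $\nu\{r_I=\lambda_2\}=0$ for all
$I$. Let
\[
\bP=\bY_1(\lambda_2)+\sum_{k_I=1}\bX_I(\lambda_2).
\]
By (c), $\bP$ vanishes on $\{r_*<\lambda_2\}$. Its first component is
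nonnegative, and it is positive almost everywhere on $\{r_*>\lambda_2\}$.
Indeed, if $r_I<\lambda_2<r_*$ for all $I$ with $k_I=1$, then $n(p)\ge2$ by (c),
and $\ln\lambda_2+\ii\pi\in\Omega(p)$. So \eqref{par} gives
\begin{equation}\label{fast}
\la\bX_*(\lambda_1)\wedge\bX_*(\lambda_2)\ra=0 .
\end{equation}

We claim that the midpoint of $\{z<0:|L|<\lambda\}=(-w_+,-w_-)$ is strictly
decreasing in $\lambda>r_*$. If $n(p)\le1$, then $w_-=0$ and $w_+=\lambda-S$.
If $n(p)\ge2$, the function $F(w)=|L(-w)|$ has a strictly concave derivative,
by \eqref{neg}. Hence
\[
0=\int_{w_-}^{w_+}F'\,dw>\frac{w_+-w_-}2\big(F'(w_+)+F'(w_-)\big).
\]
Since $F'(w_-)<0<F'(w_+)$, it follows that
\[
\frac{d}{d\lambda}(w_++w_-)=\frac1{F'(w_+)}+\frac1{F'(w_-)}>0,
\]
which proves the claim. By \eqref{wedge}, the integrand in \eqref{fast} is
then positive on $\{r_*<\lambda_1\}$ and zero elsewhere. This is a
contradiction.
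\end{proof}

\section{Reduction of the Young Measures: The Slow Families}

For the slow families, the integrand corresponding to \eqref{fast} has no
sign. We continue the relation analytically to a region where it has one. From
now on, $r_*$ denotes the constant given by Proposition \ref{p:fast}.

\begin{proposition}\label{p:slow}
For each $I$, the function $r_I$ is $\nu$-almost everywhere constant on the set
$\{n(p)\ge k_I\}$.
\end{proposition}

\begin{proof}
Put $k=k_I$. Suppose that the statement fails. Then there are
$0<\lambda_0<\lambda_1<\infty$ such that
\[
\nu\{r_I<\lambda_0,\ n(p)\ge k\}>0,\qquad \nu\{r_I>\lambda_1\}>0,
\]
and $\nu\{r_{I'}=\lambda_0\}=0$ for all $I'$. If $k=1$, then $\lambda_1<r_*$ by
(c). We reach a contradiction in three steps.

{\it Step 1. A relation on an interval.} The pair
\[
\bP=\bY_k(\lambda_0)+\sum_{k_{I'}=k,\ I'\ne I}\bX_{I'}(\lambda_0)
\]
vanishes on $\{r_I>\lambda_0\}$, by (a) and the definition of $\Omega(p)$. Its
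first component is nonnegative, and it is positive almost everywhere on
$\{r_I<\lambda_0,\ n(p)\ge k\}$. Indeed, suppose that $n(p)\ge k$ and that
$r_{I'}<\lambda_0$ for all $I'$ with $k_{I'}=k$. Then $n(p)>k$ by (b) and (c),
and $\ln\lambda_0+\ii k\pi\in\Omega(p)$. Hence \eqref{par} gives
\begin{equation}\label{slow}
\la\bX_I(\lambda_1)\wedge\bX_I(\lambda)\ra=0
\qquad\text{for }\lambda_0<\lambda<\lambda_1 .
\end{equation}

{\it Step 2. Reflection.} Let $w(p)$ and $m(p)$ be the length and the midpoint
of $\{z\in\Gamma_I:|L|>\lambda_1\}$. Both are positive on
$\mathcal A=\{r_I>\lambda_1\}$, and $w=0$ outside $\mathcal A$. Define
\[
\Phi(\omega)=\big\la\bX_I(\lambda_1)\wedge\bJ(Z(\omega))\big\ra
=\int_{\mathcal A}w\,Z(\omega)\Big(m-\frac12Z(\omega)\Big)d\nu .
\]
This function is holomorphic in the two strips adjacent to the line
$\im\omega=k\pi$, and is continuous up to that line from each side. Let
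$\lambda_0<\lambda<\lambda_1$ and $p\in\mathcal A$. Then $Z_k^\pm(\lambda)$ are
real, and the right side of \eqref{jump} reduces to $\bX_I(\lambda)$. By
\eqref{slow}, the two boundary values of $\Phi$ at $\ln\lambda+\ii k\pi$ are
real and equal. The Schwarz reflection principle now gives
\begin{equation}\label{refl}
\Phi\big(s+\ii(k\pi-\vartheta)\big)
=\overline{\Phi\big(s+\ii(k\pi+\vartheta)\big)}
\qquad\text{for all }s\in\R,\ 0<\vartheta<\pi .
\end{equation}

{\it Step 3. Large values of $s$.} First let $k=1$, and take
$\lambda=e^s>r_*$. Then $Z_1^\pm(\lambda)$ are real. Letting $\vartheta\to0$ in
\eqref{refl}, we see that $\Phi$ has no jump at $s+\ii\pi$. By (c), the right
side of \eqref{jump} is $-\bX_*(\lambda)$. Therefore
\[
\la\bX_I(\lambda_1)\wedge\bX_*(\lambda)\ra=0 .
\]
The first interval lies in $z>0$ and the second in $z<0$. By \eqref{wedge}, the
integrand is positive on $\mathcal A$ and zero elsewhere, a contradiction.

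Now let $k\ge2$. Let $n$ be the largest integer for which
$\mathcal A_n=\mathcal A\cap\{n(p)=n\}$ has positive measure. By (a),
$n(p)\ge k\ge2$ on $\mathcal A$. Since $\nu$ has bounded support, Lemma
\ref{l:conf}(ii) and dominated convergence give, for $\theta=k\pi\pm\frac\pi2$,
\[
\lim_{s\to+\infty}e^{s/(n-1)}\Phi(s+\ii\theta)=
\begin{cases}
\gamma\,e^{\ii(n\pi-\theta)/(n-1)}&\text{if }\theta<n\pi,\\
0&\text{if }\theta>n\pi,
\end{cases}
\]
where
\[
\gamma=\int_{\mathcal A_n}w\,m\,\sigma_n^{1/(n-1)}\,d\nu>0 .
\]
Points with $n(p)<n$ do not contribute, because $Z$ vanishes there or decays at
a faster rate. We insert these limits into \eqref{refl} with
$\vartheta=\frac\pi2$. If $n=k$, we get $\gamma=0$, which is false. If $n>k$, we
get
\[
e^{2\pi\ii(n-k)/(n-1)}=1,
\]
which is false because $0<n-k<n-1$.
\end{proof}

\begin{proposition}\label{p:dirac}
The measure $\nu$ is a Dirac mass.
\end{proposition}

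\begin{proof}
If $r_*=0$, then $\nu=\delta_0$. Otherwise $n(p)\ge1$ almost everywhere. Let $n$
be the largest integer with $\nu\{n(p)=n\}>0$.

Suppose that $\nu\{n(p)=k\}>0$ for some $1\le k<n$. Then there is $I$ with
$k_I=k$ and $\nu\{I_0(p)=I\}>0$. On this set, $r_I=\infty$ if $k\ge2$, and
$r_I=r_*$ if $k=1$. On $\{n(p)=n\}$, $r_I$ is strictly smaller, by (b) and (c).
This contradicts Proposition \ref{p:slow}. So $n(p)=n$ almost everywhere, and
every $r_I$ is almost everywhere constant.

If $n=1$, the $r_I$ with $k_I=1$ are the entries of $p$, and we are done. If
$n\ge2$, the domain $\Omega(p)$ is the same for almost all $p$. By Lemma
\ref{l:conf}(iii), this determines $p$ up to a permutation. The collection
$\{I:r_I>0\}$ of nonempty gaps determines the order of the entries, and hence
$p$ itself.
\end{proof}

\section{Vanishing Noise Limit of the Nash Equilibria with Large Data}

By Section 3, for each $\e\in(0,1]$, system \eqref{nash} has a unique solution
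$V^\e$ on $[0,T]\times\R$ with bounded $x$-derivative. It is classical for
$t>0$. By the standard verification argument with It\^o's formula (cf.\
\cite{Fr}), the feedbacks $-p_i^\e(T-s,x)$ form a Nash equilibrium of
\eqref{dyn}--\eqref{cost} with values $V_i^\e$. We can now state the main
result.

\begin{theorem}\label{main}
Let $N\ge2$ and $T>0$, and assume {\rm(A1)--(A2)}. Every sequence $\e\to0$ has
a subsequence along which
\begin{enumerate}
\item[(i)] the value functions $V^\e$ converge to a limit $V$, locally
uniformly on $[0,T]\times\R$;
\item[(ii)] the equilibrium strategies $-p_i^\e$ converge to
$-\partial_xV_i/c_i$ almost everywhere and in $L^q_{loc}([0,T]\times\R)$ for
every $q\in[1,3)$.
\end{enumerate}
The limit $V$ is an entropy solution of the first-order Nash system
\eqref{nash0}. In particular, \eqref{nash0} has a global entropy solution for
all such costs.
\end{theorem}

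\begin{proof}
Part (i) follows from Lemma \ref{l:mod}. After passing to a further
subsequence, Propositions \ref{p:comm} and \ref{p:dirac} show that
$\nu_{t,x}=\delta_{p(t,x)}$ for almost every $(t,x)$. Hence $p^\e\to p$ locally
in measure, and almost everywhere along a subsequence. The $L^3$ bound of Lemma
\ref{l:L3} gives convergence in $L^q_{loc}$ for $q<3$, and
$p\in L^3_{loc}$. Clearly $c_ip_i=\partial_xV_i$. This proves (ii).

It follows that $H_i(p^\e)\to H_i(p)$ in $L^1_{loc}$. So \eqref{nash} passes to
the limit in the sense of distributions, and
$\partial_tV_i=f_i-c_iH_i(p)\in L^{3/2}_{loc}$. This is Definition
\ref{def}(i).

It remains to pass to the limit in \eqref{e1}. We discard the term
$\e Q\ge0$. The functions $\eta^*$, $q^*$, $H_i\ln p_i$ and $\ln^+p_i$ are
continuous on $\R^N_+$ and are $o(|p|^3)$, so they converge in $L^1_{loc}$. The
terms of $\beta_i\ln p_i$ that carry a factor $\e$ tend to zero by Lemma
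\ref{l:L3}. Fatou's lemma and Lemma \ref{l:L3} handle the negative part of
$h_i\ln p_i$. This gives Definition \ref{def}(ii).
\end{proof}

\begin{remark}
The change of variable $x\mapsto-x$ gives the same result when all the costs are
nonincreasing.
\end{remark}

\begin{remark}
The theorem does not assert that the limit is independent of the subsequence.
Also, the limiting feedbacks are defined only almost everywhere. We do not
construct closed-loop trajectories for them, as is done for small $BV$ data in
\cite{BS1}.
\end{remark}

\end{document}
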